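\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{An Elementary Proof of Xie's Theorem on the \\
Kawamata-Viehweg Vanishing on Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{conv}{Convention and Notation}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\ra}{\rightarrow}

\begin{document}
\maketitle

\begin{abstract}
Xie proved that the Kawamata-Viehweg vanishing can fail on a
$\PP^1$-bundle over a curve only when the base is a Tango curve or every
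section is ample. We give a short elementary proof of this theorem, and
show that its second alternative cannot be omitted.
\end{abstract}

\section{Introduction}\label{S1}

Vanishing theorems of Kodaira type may fail in positive characteristic,
and on surfaces their failure can often be traced to a curve.
Tango \cite{ta72} attached to a smooth projective curve $C$ an integer
$n(C)$, which is positive exactly when the Frobenius map kills a nonzero
cohomology class of some negative line bundle. Such curves are now called
Tango curves. Raynaud \cite{ra} used them to construct the first smooth
counterexamples to the Kodaira vanishing, as cyclic covers of ruled
surfaces.

Once a boundary divisor is allowed, the failure is visible on the ruled
surface itself. Xie found a counterexample to the Kawamata-Viehweg
vanishing on a $\PP^1$-bundle over each Tango curve
(see \cite[Theorem 3.1]{xie}), and obtained the following partial
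converse \cite[Theorems 1.1 and 4.1]{xie}. Our purpose is to give it a
simpler proof.

\begin{thm}[Xie]\label{1.1}
Let $f:X\ra C$ be a geometrically ruled surface on which the
Kawamata-Viehweg vanishing fails. Then $C$ is a Tango curve, or every
section of $f$ is ample.
\end{thm}

The only earlier proof known to us is the one in \cite{xie}. It first
excludes sections of nonpositive self-intersection, using the Kodaira
vanishing on ruled surfaces and a bound for quotients of symmetric powers,
which rests on Frobenius pull-backs and the theory of ample vector
bundles. It then combines Schr\"oer's theorem on negative curves
\cite[Proposition 3.3]{sc01}, an inseparable base change, and Tango's
description of the kernel of Frobenius on $H^1$. For the special case of
Hirzebruch surfaces, Ye and Zhu \cite{yz} have recently derived the
vanishing from a theorem of Enokizono \cite{en}.

Our proof invokes none of these results, and consists of two direct
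computations. If a section $E$ has $E^2\leq 0$, we obtain the vanishing by
subtracting $E$ from the divisor until its degree on the fibres is $-1$.
If $E^2>0$ and $E$ is not ample, then some curve misses $E$, and so is
given by a polynomial in one affine fibre coordinate. A discriminant
forces this polynomial to have the form $T^q-a$, and the rational function
$a$ shows, straight from the definition, that $n(C)>0$.

Both computations have antecedents. Removing one curve at a time is a
standard device for vanishing theorems on surfaces
(cf.\ \cite{kk,en,yz}). The statement proved by the second computation is
implicit in \cite[\S 4]{xie}. The discriminant takes the place of
Schr\"oer's comparison of conjugate curves, and the final differentiation
is a coordinate form of Tango's passage from Frobenius kernels to exact
differentials (\cite{ta72}, cf.\ \cite[Theorem 1]{mu13}).

We also observe that the vanishing fails on some $\PP^1$-bundle over every
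curve of genus at least two (Corollary \ref{3.2}). Hence the second
alternative in Theorem \ref{1.1} is necessary, contrary to
\cite[Conjecture 4.9]{xie}.

Definitions and textbook facts are collected in \S\ref{S2}, and the
counterexamples are given in \S\ref{S3}. Theorem \ref{1.1} is proved in
\S\ref{S4}, which does not depend on \S\ref{S3}.

\begin{conv}
The ground field $k$ is algebraically closed of characteristic $p>0$.
We fix a smooth projective curve $C$ with function field $K$, and a
geometrically ruled surface, i.e.\ a $\PP^1$-bundle, $f:X\ra C$ with fibre
$F$. Sections of $f$ are regarded as curves on $X$. Numerical equivalence
is written $\equiv$, and $(s)$ is the divisor of a nonzero rational
function or differential $s$.
\end{conv}

\section{Preliminaries}\label{S2}

\begin{defn}\label{2.1}
A counterexample to the Kawamata-Viehweg vanishing on $X$ consists of an
integral divisor $D$ and an effective $\Q$-divisor $B$ such that $(X,B)$
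is Kawamata log terminal (KLT), $D-(K_X+B)$ is ample, and
$H^i(X,D)\neq 0$ for some $i>0$.
\end{defn}

Here KLT means that on one, equivalently on every, log resolution
$h:Y\ra X$, the divisor $B_Y=h^*(K_X+B)-K_Y$ has all coefficients less
than $1$. In particular, so does $B$.

\begin{defn}\label{2.2}
The Tango invariant of $C$ is
\[ n(C)=\max\bigl\{\deg\,[(da)/p] \;\big|\; a\in K\setminus K^p\bigr\}, \]
where the brackets denote the round-down. (Recall that $da\neq 0$ for
$a\notin K^p$.) We call $C$ a Tango curve when $n(C)>0$.
\end{defn}

Besides the adjunction formula and the vanishing of $H^1$ for line bundles
of degree greater than $2g-2$ on a curve of genus $g$, the proof of
Theorem \ref{1.1} uses the following facts from
\cite[Chapter V, \S\S 1--2]{ha}.

\begin{enumerate}
\item[(a)] Numerical classes on $X$ are generated by $F$ and any section.
We have $F^2=0$ and $K_X.F=-2$. The difference of two sections $E,E'$ is
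numerically a multiple of $F$, so $(E-E')^2=0$.

\item[(b)] An integral divisor $G$ with $G.F=-1$ has $H^i(X,G)=0$ for all
$i$. Indeed, $\OO_{\PP^1}(-1)$ has no cohomology, so all $R^if_*\OO_X(G)$
vanish.

\item[(c)] (Nakai-Moishezon) A divisor $G$ is ample if and only if $G^2>0$
and $G.R>0$ for every irreducible curve $R$.
\end{enumerate}

\section{Counterexamples over curves of genus at least two}\label{S3}

This section concerns only the sharpness of Theorem \ref{1.1}.
Put $K_{X/C}=K_X-f^*K_C$, and let $R$ be an irreducible curve on $X$ with
$n=R.F>0$. From $K_{X/C}.F=-2$ and $K_{X/C}^2=0$ we obtain, as in
\cite[Lemma 3.1]{sc01},
\begin{equation}\label{eq:1}
-K_{X/C}\equiv \frac{2}{n}R-\frac{R^2}{n^2}F,
\qquad K_{X/C}.R=-\frac{R^2}{n}.
\end{equation}
The divisor $f^*K_C$ is among those used in \cite[Theorem 3.1]{xie} over
Tango curves. It works in greater generality.

\begin{prop}\label{3.1}
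Assume that $R^2<0$ and $n\geq 2$. Then $D=f^*K_C$ and $B=cR$ form a
counterexample to the Kawamata-Viehweg vanishing for every rational number
$c>1/n$ sufficiently close to $1/n$.
\end{prop}

\begin{proof}
We have $H^1(X,D)=H^1(C,K_C)\neq 0$. For $1/n<c<2/n$, formula (\ref{eq:1})
shows that $H=D-(K_X+B)=-K_{X/C}-cR$ is numerically a combination of $R$
and $F$ with positive coefficients, and that
\[ H.R=(1/n-c)R^2>0, \qquad H.F=2-cn>0. \]
Hence $H$ is ample by (c).

It remains to check that $(X,B)$ is KLT. Since $R.F=n$, the curve $R$ has
multiplicity at most $n$ at each point, and so does its strict transform
$R_Y$ under any sequence of point blow-ups $Y\ra X$. For $c=1/n$,
induction on the number of blow-ups gives $B_Y\leq\frac{1}{n}R_Y$: blowing
up a point of multiplicity $\mu$ on $R_Y$ creates a curve of coefficient at
most $\mu/n-1\leq 0$. Thus on a fixed log resolution all coefficients of
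$B_Y$ are at most $1/2$, and they stay below $1$ when $c$ is slightly
increased.
\end{proof}

\begin{cor}\label{3.2}
If $g(C)\geq 2$, then the Kawamata-Viehweg vanishing fails on some
$\PP^1$-bundle over $C$.
\end{cor}

\begin{proof}
By a theorem of Lange and Pauly \cite[Theorem 1]{lp}, $C$ carries a stable
bundle $\EE$ of rank two and degree zero whose pull-back by the $k$-linear
Frobenius map $C'\ra C$ is not semistable. Let $X=\PP(\EE)$, and let
$\psi:X'=X\times_C C'\ra X$ be the projection. On either surface, the
section given by a quotient line bundle $\MM$ has self-intersection
$2\deg\MM$. So every section on $X$ has positive self-intersection, whereas
$X'$ has a section $S$ with $S^2<0$. Now
\[ K_{X/C}.\psi_*S=K_{X'/C'}.S=-S^2>0, \]
so $R=\psi(S)$ has $R^2<0$ by (\ref{eq:1}). In particular $R$ is not a
section, and Proposition \ref{3.1} applies.
\end{proof}

\section{Proof of the main theorem}\label{S4}

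Theorem \ref{1.1} is contained in the next statement, where the KLT
condition is weakened to a bound on the coefficients.

\begin{thm}\label{4.1}
Let $D$ be an integral divisor on $X$, and $B$ a $\Q$-divisor with
coefficients in $[0,1]$, such that $H=D-(K_X+B)$ is ample. Suppose that
$H^i(X,D)\neq 0$ for some $i>0$. Then any section $E$ of $f$ which is not
ample satisfies $0<E^2\leq n(C)$.
\end{thm}

We separate the two computations as lemmas.

\begin{lem}\label{4.2}
Let $D=K_X+B+H$ be an integral divisor, where $B$ has coefficients in
$[0,1]$ and $H$ is ample. If $f$ has a section $E$ with $E^2\leq 0$, then
$H^i(X,D)=0$ for all $i>0$.
\end{lem}

\begin{proof}
Write $B=cE+B'$, where $E$ is not a component of $B'$. For every integer
$j\geq 0$, adjunction gives
\[ (D-jE).E-\deg K_E=H.E+B'.E+(c-1-j)E^2>0, \]
because the first term is positive and the other two are nonnegative.
So the last sheaf in
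\[ 0\ra\OO_X(D-(j+1)E)\ra\OO_X(D-jE)\ra\OO_E(D-jE)\ra 0 \]
has no higher cohomology. Consequently $H^i(X,D-rE)\ra H^i(X,D)$ is
surjective for all $i>0$ and $r\geq 0$. Since $D.F>K_X.F=-2$, we may take
$r=D.F+1$. Then $(D-rE).F=-1$, and $H^i(X,D-rE)=0$ by (b).
\end{proof}

\begin{lem}\label{4.3}
Let $E$ be a section with $E^2>0$, and $R$ an irreducible curve disjoint
from $E$. If $R$ is not a section, then $n(C)\geq E^2$.
\end{lem}

\begin{proof}
Cover $C$ by nonempty affine open sets $U_0,\dots,U_s$ such that
$f^{-1}(U_i)\cong U_i\times\PP^1$, with a fibre coordinate $t_i$ for which
$E$ is given by $t_i=\infty$. Then
\[ t_0=u_it_i+b_i \qquad\text{with } u_i\in K^*,\ b_i\in K. \]
The function $1/t_i$ gives a generator $e_i$ of $\OO_E(-E)$ over $U_i$,
and $e_0=u_i^{-1}e_i$ since $(t_0/t_i)|_E=u_i$. Hence the $u_i$ are local
equations of a divisor $L$ on $C\cong E$ with $\deg L=E^2>0$.

As $R$ misses $E$, it is finite over $C$, and $t_i|_R$ is regular above
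$U_i$, hence integral over $\OO(U_i)$. The function field of $R$ is
generated over $K$ by $t_0|_R$. Write the minimal polynomial of this
element as $Q(T^q)$, where $q\geq 1$ is a power of $p$ and $Q$ is
separable, of degree $m$ say. Put $a_i=(t_i|_R)^q$ and $a=a_0$. Then $a$
has minimal polynomial $Q$, each $a_i$ is integral over $\OO(U_i)$, and
\begin{equation}\label{eq:2}
a=u_i^qa_i+b_i^q.
\end{equation}
We remove the term $b_i^q$ in two ways.

First we take differences of conjugates. For $z\in K(a)$, let
$\Delta(z)=\prod_{\sigma\neq\tau}(\sigma z-\tau z)\in K$, where $\sigma$
and $\tau$ run over the $m$ embeddings of $K(a)$ into $\overline{K}$ over
$K$. By (\ref{eq:2}),
\[ 0\neq\Delta(a)=u_i^{qm(m-1)}\Delta(a_i). \]
The element $\Delta(a_i)\in K$ is integral over $\OO(U_i)$, so it is
regular on $U_i$. Thus $(\Delta(a))\geq qm(m-1)L$. A principal divisor has
degree zero, so $m=1$. Therefore $a_i\in K$, and so $a_i\in\OO(U_i)$, for
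all $i$.

Next we differentiate. The map $R\ra C$ has degree $q$, and $q>1$ because
$R$ is not a section. Since $T^q-a$ is irreducible over $K$, we have
$a\notin K^p$. By (\ref{eq:2}),
\[ 0\neq da=u_i^q\,da_i. \]
Thus $(da)\geq qL$, and $n(C)\geq (q/p)\deg L\geq E^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
By Lemma \ref{4.2}, every section has positive self-intersection. Let $E$
be a section which is not ample. By (c), there is an irreducible curve $R$
with $E.R\leq 0$. Since $E^2>0$, we have $R\neq E$, so $R$ is disjoint from
$E$. If $R$ were a section, (a) would give $0=(E-R)^2=E^2+R^2>0$. Hence it
is not, and Lemma \ref{4.3} yields $n(C)\geq E^2>0$.
\end{proof}

\begin{rem}\label{4.4}
Suppose that $g=g(C)\geq 2$ and $p>2g-2$. Then $n(C)\leq(2g-2)/p<1$, so
$C$ is not a Tango curve. Nevertheless the vanishing fails on the surface
of Corollary \ref{3.2}, which disproves \cite[Conjecture 4.9]{xie}. By
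Theorem \ref{1.1}, every section on this surface is ample, so it is the
projectivization of a normalized ample bundle. The problem on such bundles
posed at the end of \cite[\S 4]{xie} therefore has a negative answer.
\end{rem}

\begin{thebibliography}{Xie10}

\bibitem[En23]{en}
M. Enokizono, Vanishing theorems and adjoint linear systems on normal
surfaces in positive characteristic,
{\it Pacific J. Math.} {\bf 324} (2023), 71--110.

\bibitem[Ha77]{ha}
R. Hartshorne, {\it Algebraic Geometry}, Graduate Texts in Math. {\bf 52},
Springer, 1977.

\bibitem[KK]{kk}
J. Koll\'ar, S. Kov\'acs, Birational geometry of log surfaces, preprint.

\bibitem[LP08]{lp}
H. Lange, C. Pauly, On Frobenius-destabilized rank-2 vector bundles over
curves, {\it Comment. Math. Helv.} {\bf 83} (2008), 179--209.

\bibitem[Mu13]{mu13}
S. Mukai, Counterexamples to Kodaira's vanishing and Yau's inequality in
positive characteristics, {\it Kyoto J. Math.} {\bf 53} (2013), 515--532.

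\bibitem[Ra78]{ra}
M. Raynaud, Contre-exemple au ``vanishing theorem'' en caract\'eristique
$p>0$, in {\it C. P. Ramanujam -- A Tribute}, Springer, 1978, 273--278.

\bibitem[Sc01]{sc01}
S. Schr\"oer, Normal del Pezzo surfaces containing a nonrational
singularity, {\it Manuscripta Math.} {\bf 104} (2001), 257--274.

\bibitem[Ta72]{ta72}
H. Tango, On the behavior of extensions of vector bundles under the
Frobenius map, {\it Nagoya Math. J.} {\bf 48} (1972), 73--89.

\bibitem[Xie10]{xie}
Q. Xie, Counterexamples to the Kawamata-Viehweg vanishing on ruled
surfaces in positive characteristic,
{\it J. Algebra} {\bf 324} (2010), 3494--3506; arXiv:math/0702554.

\bibitem[YZ26]{yz}
F. Ye, Z. Zhu, On vanishing theorems and Bogomolov's inequality on
surfaces in positive characteristic, arXiv:2603.06975.

\end{thebibliography}

\end{document}
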